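\documentclass[preprint,12pt,nopreprintline]{elsarticle}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal A}
\newcommand{\Eq}{\mathcal E}
\newcommand{\Net}{\mathcal N}
\newcommand{\Zs}{\mathcal Z}
\newcommand{\bq}{\mathbf q}
\newcommand{\nd}[1]{\mathsf{#1}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\begin{document}

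\begin{frontmatter}

\title{The universality of exact regions of two polynomial rank coefficients,
with an application to consistency checks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polynomial rank coefficient is the integral of a polynomial with respect to
a bivariate copula. Spearman's rho, arachnitude and the average rectangular
volume are examples. The exact regions determined so far for such
coefficients are bounded by explicit analytic arcs. We prove that in general
they are universal. There are a coefficient $\kappa$ and a one-parameter
family of coefficients $\kappa_\mu$ of bounded degree such that
$\kappa_\mu\ge\kappa^2$ whenever $0\le\kappa\le1$, and every closed subset of
$[0,1]$ is, for some $\mu$, precisely the set of values of $\kappa$ at which
this inequality is sharp. The sets obtained from rational polynomials are
exactly the effectively closed ones. In particular, the boundary of an exact
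region need not be a countable union of analytic arcs, and there is a fixed
pair of coefficients for which no algorithm decides whether two rational
values are attained by a common copula. Whether an algebraic curve carries a
copula is undecidable as well. The proof simulates a register machine by a
flow of mass between intervals, and converts the flow into an optimal
transport problem with polynomial cost and explicit Kantorovich potentials.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Many summaries of the dependence in a bivariate copula $C$ have the form
\[
\kappa_f(C)=\E[f(U,V)],\qquad (U,V)\sim C,
\]
with $f$ a polynomial. We call them \emph{polynomial rank coefficients}.
Spearman's rho corresponds to $f=12uv-3$ and the average rectangular volume
to $f=4u(1-u)v(1-v)$ \cite{AnzilliDurante}. Blest's coefficient, arachnitude
and all Legendre rank correlations \cite{McNeil} belong to the same class.

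The \emph{exact region} of two coefficients is the set of pairs of values
that they take on a common copula. It contains all the inequalities between
them, and it tells a modeller whether two target values are consistent. The
region of Kendall's tau and Spearman's rho was found in \cite{Schreyer}. The
regions of Spearman's rho with Spearman's footrule \cite{AnsariRockel} and
with Gini's gamma \cite{AnsariRockelSteinmassl} recently completed the
pairwise comparison of the five classical rank correlations. Among polynomial
coefficients, Rockel \cite{Rockel} treated Blest's coefficient, and Anzilli
and Durante \cite{AnzilliDurante} showed that the region of arachnitude and
Spearman's rho has an upper boundary made of three analytic arcs.

Each of these regions is bounded by at most countably many analytic arcs. For
coefficients that are affine in the copula, a common method has also emerged.
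A supporting line gives a transport problem on the unit interval; one guesses
a coupling carried by curves and certifies it with an explicit Kantorovich
potential. This raises the question whether such a description always exists,
at least for polynomial coefficients. Without the constraint of uniform
margins it does: the joint range of finitely many polynomial moments over all
probability measures on the square is the convex hull of a semialgebraic set,
and hence is semialgebraic.

In this paper we answer the question in the negative, and we measure the
failure exactly. A result of Ansari and Rockel serves as a model. They proved
that equality in $\E[(U-V)^2]\ge(\E|U-V|)^2$ can be attained precisely when
$\E|U-V|$ belongs to $\{0\}\cup\{\frac1{2N}:N\ge1\}$ \cite{AnsariRockel}. We
ask which sets can appear in this way for an inequality
\begin{equation}\label{eq:intro}
\kappa_p(C)\ge\kappa_q(C)^2\qquad\text{whenever }0\le\kappa_q(C)\le1
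\end{equation}
between polynomial coefficients. The answer (Theorem~\ref{thm:main}) is that
\emph{every closed subset of $[0,1]$ appears}, with $q$ fixed and $p$ in a
fixed one-parameter family of bounded degree. With rational polynomials one
obtains exactly the effectively closed sets, that is, those whose complement
is a union of rational open intervals listed by an algorithm. The analogous
statement holds for $d+1$ coefficients and closed subsets of $[0,1]^d$.

It follows that some exact regions are not bounded by countably many analytic
arcs (Corollary~\ref{cor:arcs}). There are also two fixed coefficients for
which the consistency of two rational target values is undecidable
(Corollary~\ref{cor:undecidable}). The same construction shows that the
classical problem of recognizing the sets that carry a doubly stochastic
measure \cite{SeethoffShiflett} is undecidable already for algebraic curves
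(Corollary~\ref{cor:curves}).

The closest results that we know concern graph limits. Hatami and Norin
proved that inequalities between homomorphism densities are undecidable
\cite{HatamiNorin2011} and that the regions of these densities can have
irregular boundaries \cite{HatamiNorin2019}; a universality theorem in that
setting is given in \cite{CooperKralMartins}. These works exploit the
nonlinearity of the densities. Our functionals are linear, and the underlying
problem is optimal transport between two uniform laws on an interval. We use
Minsky's register machines \cite{Minsky} in the arithmetic form due to Conway
\cite{Conway}. Machines have been simulated by single orbits of
one-dimensional maps in \cite{Kurganskyy}. A single orbit has measure zero,
however, and is invisible to a copula. Our main new device is a system of
sinks with exactly telescoping capacities. It removes the mass that strays
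from the computation and leaves a positive mass following it at every finite
time.

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:construction}
describes the objects used in the construction, and Section~\ref{sec:main}
contains the main theorem. Section~\ref{sec:application} applies it to
Legendre rank correlations and to consistency checks.
Section~\ref{sec:conclusions} lists what remains open. The main theorem is
proved in \ref{app:proofs}.

\section{Preliminary notions and properties}\label{sec:prelim}

Let $\mathcal C$ be the set of bivariate copulas, regarded as probability
measures on $[0,1]^2$ with uniform marginals \cite{DuranteSempi}. For
polynomials $\bq=(q_1,\dots,q_d)$ and $p$ in two variables, write
$\kappa_\bq=(\kappa_{q_1},\dots,\kappa_{q_d})$. The exact region
\[
\A(\bq,p)=\{(\kappa_\bq(C),\kappa_p(C)):C\in\mathcal C\}\subseteq\R^d\times\R
\]
is compact and convex, being a continuous affine image of $\mathcal C$. We
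denote the Euclidean norm by $|\cdot|$.

\begin{definition}
The \emph{equality set} of $(\bq,p)$ is
\[
\Eq(\bq,p)=\{t\in[0,1]^d:(t,|t|^2)\in\A(\bq,p)\}.
\]
\end{definition}

A family of finite objects is \emph{recursively enumerable} (r.e.) if an
algorithm lists its members. A \emph{rational box} is a product of bounded
intervals with rational endpoints.

\begin{definition}[see \cite{Weihrauch}]
A set $K\subseteq[0,1]^d$ is \emph{effectively closed} if $\R^d\setminus K$
is the union of an r.e.\ family of open rational boxes.
\end{definition}

We shall use Tarski's theorem that first-order statements about real numbers,
built from polynomial inequalities with rational coefficients, are decidable
\cite{Tarski}. Let $K$ be effectively closed. A compact rational box misses
$K$ if and only if finitely many of the listed boxes cover it, so the compact
rational boxes missing $K$ form an r.e.\ family. If $\ell:\R^d\to\R^d$ is a
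polynomial map with rational coefficients, then $[0,1]^d\cap\ell^{-1}(K)$ is
effectively closed: list the boxes that miss the cube or are mapped into a
box listed for $K$.

Equality sets satisfy the following two necessary conditions.

\begin{proposition}\label{prop:necessary}
The set $\Eq(\bq,p)$ is closed. If the polynomials have rational
coefficients, it is effectively closed.
\end{proposition}

\begin{proof}
Closedness follows from the compactness of $\A=\A(\bq,p)$. In the rational
case, let $\A_k$ be the rational polytope of the points
$\frac1k\sum_{i,j}m_{ij}\,(\bq,p)(\frac ik,\frac jk)$, where $(m_{ij})$ runs
through the doubly stochastic $k\times k$ matrices. The arrays $(m_{ij}/k)$
are exactly the arrays of masses that copulas give to the cells of the
uniform grid. Hence the Hausdorff distance between $\A$ and $\A_k$ is at most
$L/k$, where $L$ is a rational Lipschitz constant of $(\bq,p)$ for the
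maximum norm on the square. Thus $t\in[0,1]^d$ lies outside $\Eq(\bq,p)$ if
and only if $\operatorname{dist}((t,|t|^2),\A_k)>L/k$ for some $k$. This
condition is open in $t$. For a given $k$ and a given rational box, one can
decide whether it holds at all points of the box that lie in the cube.
\end{proof}

We also need a standard universal set.

\begin{lemma}\label{lem:universal}
There is an effectively closed set $\mathcal U\subseteq[0,1]^{d}\times[0,1]$
such that every closed $K\subseteq[0,1]^d$ is a section
$\mathcal U_\nu=\{x:(x,\nu)\in\mathcal U\}$ with $\nu\in[0,1]$. If $K$ is
effectively closed, then $\nu$ can be taken rational.
\end{lemma}

\begin{proof}
Let $V_1,V_2,\dots$ be a computable list of the open rational boxes of
$\R^d$, and $H_0,H_1,\dots$ the standard list of the r.e.\ sets of positive
integers. Let $O_i$ be the interior of the set of numbers in $(\frac12,1)$
whose $(i+1)$-th digit in base $4$ is $2$. Obtain $\mathcal U$ by removing
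from the cube all the sets
\[
V_i\times(2^{-e-2},2^{-e-1})\quad(e\ge0,\ i\in H_e),
\qquad V_i\times O_i\quad(i\ge1).
\]
The section at $\nu=3\cdot2^{-e-3}$ is $[0,1]^d\setminus\bigcup_{i\in H_e}V_i$.
For an arbitrary set $I$ of positive integers, the section at
$\nu=\frac12+\sum_{i\ge1}(1+\mathbf 1_I(i))4^{-i-1}$ is
$[0,1]^d\setminus\bigcup_{i\in I}V_i$.
\end{proof}

\section{Three ingredients of the construction}\label{sec:construction}

The copulas attaining equality in \eqref{eq:intro} will live on an algebraic
curve made of ellipses, lines and graphs of rational functions. The ellipses
fill unused parts of the margins. The other components encode a network.

\subsection{A copula on an ellipse}

The next measure splits a point between two partners, in the manner of
Family~II of \cite{AnzilliDurante}. Unlike a diagonal segment, its support is
a whole real algebraic curve, with no continuation outside the square.

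\begin{lemma}\label{lem:ellipse}
The ellipse $x^2+xy+y^2=3$ is contained in $[-2,2]^2$ and carries a measure
whose two marginals are Lebesgue measure on $[-2,2]$.
\end{lemma}

\begin{proof}
The inclusion follows from $x^2+xy+y^2\ge\frac34\max\{x^2,y^2\}$. For
$|s|\le1$ put $y_\pm(s)=\frac12\bigl(-s\pm\sqrt{12-3s^2}\bigr)$. Then $y_+$
decreases from $2$ to $1$, $y_-$ decreases from $-1$ to $-2$, and
$|y_+'|+|y_-'|=1$. The symmetric measure
\[
f\longmapsto\sum_{\pm}\int_{-1}^1|y_\pm'(s)|
\bigl[f(s,y_\pm(s))+f(y_\pm(s),s)\bigr]\,ds
\]
therefore has marginal density one on each of $[-2,-1]$, $[-1,1]$ and $[1,2]$.
\end{proof}

\subsection{Networks of intervals}

A \emph{rational interval} is an interval $[a,b]$ with $a<b$, $a\in\Q$ and
$b\in\Q\cup\{+\infty\}$. A \emph{rational map} on it is a continuous,
strictly monotone map into $(-\infty,+\infty]$ that is given by an element of
$\Q(x)$.

\begin{definition}\label{def:network}
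A \emph{network} has finitely many nodes and edges. A \emph{node} $\nd v$ is
a copy of a rational interval $I_{\nd v}$, equipped with a \emph{capacity}
measure $\lambda_{\nd v}=dA_{\nd v}$, where $A_{\nd v}$ is a finite
increasing rational map on $I_{\nd v}$. Each node is a \emph{source}, a
\emph{relay} or a \emph{sink}. An \emph{edge} $e:\nd v\to\nd w$ is a rational
map $f_e$ from a rational interval $D_e\subseteq I_{\nd v}$ into $I_{\nd w}$.
No edge enters a source or leaves a sink.

For a family of non-negative measures $\pi_e$ on the sets $D_e$, let
$\out_{\nd v}$ be the sum of the $\pi_e$ over the edges leaving $\nd v$, and
let $\inn_{\nd v}$ be the sum of the images $\pi_e\circ f_e^{-1}$ over the
edges entering $\nd v$. The family is a \emph{flow} if
\[
\out_{\nd v}=\lambda_{\nd v}\ \text{at sources},\qquad
\inn_{\nd v}=\out_{\nd v}\le\lambda_{\nd v}\ \text{at relays},\qquad
\inn_{\nd v}\le\lambda_{\nd v}\ \text{at sinks}.
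\]
\end{definition}

\begin{definition}
A network $\Net$ \emph{with $m$ switches} has $2m$ distinguished sinks
$\nd S_i^-,\nd S_i^+$, $1\le i\le m$, each equal to $[-1,2]$ with Lebesgue
measure. For $\theta\in[0,1]^m$, a \emph{$\theta$-flow} is a flow whose
inflow at $\nd S_i^-$ is concentrated on $[-1,\theta_i]$ and whose inflow at
$\nd S_i^+$ is concentrated on $[\theta_i,2]$, for every $i$. We write
$\Theta(\Net)$ for the set of $\theta\in[0,1]^m$ that admit a $\theta$-flow.
\end{definition}

\subsection{The network of an effectively closed set}\label{subsec:NK}

Fix an effectively closed set $K\subseteq[0,1]^m$. We first encode its
complement by a set of integers. For $1<x<2$ and $1\le k\le2m$, put
\[
y_k(x)=(x-1)^{-k},\qquad
\sigma_k(x)=3\bigl(y_k(x)-\lfloor y_k(x)\rfloor\bigr)-1\in[-1,2).
\]
For $n\ge0$, let $x_n$ be the number of the form $6^n2^{-l}$ in $[1,2)$, with
$l$ an integer, and let $J_n=[x_n,(1+6^{-n})x_n]$. Define $H$ as the set of
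all $n\ge0$ such that
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $J_n\subset(1,2)$, and each $y_k(J_n)$ lies in $[1,6^n]$ and contains
no integer;
\item the (possibly empty) rational box
$\prod_{i=1}^m\bigl[\min_{J_n}\sigma_{2i-1},\ \max_{J_n}\sigma_{2i}\bigr]$
misses $K$.
\end{enumerate}

\begin{lemma}\label{lem:H}
The set $H$ is r.e., and the following hold for $\theta\in[0,1]^m$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\theta\in K$ and $n\in H$, then there is an $i$ such that
$\sigma_{2i-1}>\theta_i$ on $J_n$ or $\sigma_{2i}<\theta_i$ on $J_n$.
\item If $\theta\notin K$, then there is an $n\in H$ such that
$\sigma_{2i-1}<\theta_i<\sigma_{2i}$ on $J_n$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (H1) is decidable, and the compact rational boxes missing $K$ form
an r.e.\ family. So $H$ is r.e. Statement (i) says that $\theta$ is outside
the box in (H2).

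For (ii), take $\varepsilon\in(0,1)$ such that
$\theta+[-\varepsilon,\varepsilon]^m$ misses $K$. For every non-constant real
polynomial $h$, the averages $\frac1T\int_1^Te^{2\pi\mathrm ih(y)}dy$ tend to
zero. By Weyl's criterion \cite{KuipersNiederreiter}, the curve
$(y,y^2,\dots,y^{2m})$, $y>1$, is dense modulo $\mathbb Z^{2m}$. Hence some
$x\in(1,2)$ satisfies
\[
\theta_i-\varepsilon<\sigma_{2i-1}(x)<\theta_i<\sigma_{2i}(x)
<\theta_i+\varepsilon,\qquad 1\le i\le m.
\]
No $y_k(x)$ is an integer, because $\sigma_k(x)>-1$. These inequalities
therefore persist on a compact neighbourhood of $x$ in $(1,2)$. Since
$\log_26$ is irrational, this neighbourhood contains $J_n$ for infinitely
many $n$, and all large such $n$ belong to $H$.
\end{proof}

Next we recognize $H$ by an iteration. It is Conway's encoding \cite{Conway},
with an additional factor that forces rapid growth.

\begin{lemma}\label{lem:machine}
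There are integers $P\ge2$ and $c\ge1$, a set
$\mathcal R\subseteq\{1,\dots,P\}$ and rationals $a_r\ge1/P$,
$r\in\mathcal R$, with the following property. Put $T_r(z)=a_rz(1+Pz)$ and
\[
N_{n,0}=c\,6^n,\qquad N_{n,j+1}=T_r(N_{n,j})
\quad\text{if }N_{n,j}\equiv r\ (\mathrm{mod}\ P),\ r\in\mathcal R,
\]
stopping when the residue is not in $\mathcal R$. Then the numbers $N_{n,j}$
are pairwise distinct integers, $N_{n,j+1}>N_{n,j}^2$, and the sequence
$(N_{n,j})_j$ is finite if and only if $n\in H$. Moreover, $c$ can be taken
arbitrarily large without changing the other data.
\end{lemma}

\begin{proof}
A register machine has finitely many registers holding non-negative integers.
Its finitely many instructions have the forms ``increase a register and go to
a given instruction'', ``if a register is positive, decrease it and go to a
given instruction, otherwise go to another one'', and ``halt''. Since $H$ is
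r.e., some register machine, started with $n$ in its first register and $0$
in the others, halts if and only if $n\in H$ \cite{Minsky}.

Assign distinct primes other than $3$ to the registers and the instructions,
with $2$ assigned to the first register. Let $P$ be three times their
product. An integer $N$ encodes a configuration if the exponents of the
register primes in $N$ are the contents of the registers, the prime of the
current instruction has exponent one, and no other instruction prime divides
$N$. The residue $r$ of $N$ modulo $P$ determines the current instruction and
the empty registers. Let $\mathcal R$ consist of the residues of such codes
whose instruction is not ``halt''. One step of the machine multiplies $N$ by
a positive rational $a_r$ whose denominator divides $P$. The factor $1+PN$ is
coprime to $P$ and does not change the configuration.

Take for $c$ the prime of the initial instruction times any power of $P+1$.
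Then $N_{n,j}$ encodes the configuration after $j$ steps on input $n$. We
have $T_r(N)>N^2$, and the exponent of $3$ in $N_{n,j}$ is $n$. Hence the
numbers are distinct.
\end{proof}

For $z\ge2$ and $r\in\mathcal R$, define
\begin{equation}\label{eq:g}
g(z)=(z^2+1)z^{-16},\qquad g_r(z)=z^{-16}-g(T_r(z))\,T_r'(z).
\end{equation}
From $T_r(z)\ge z^2$ and $T_r'(z)\le2T_r(z)/z$ we get
$g(T_r(z))T_r'(z)\le4z^{-27}$, so that $g_r>0$. The functions $g$ and $g_r$
have primitives in $\Q(z)$ that are finite on $[2,\infty]$. They are positive
rational functions, so $|g'/g|$ and $|g_r'/g_r|$ are bounded on $[2,\infty)$
by a constant $c_0$. This constant does not depend on $c$. We fix $c$ with
\begin{equation}\label{eq:c}
c\ge16,\qquad c^2\ge4c_0,
\end{equation}
and put $\beta=\sum_{n\ge0}N_{n,0}\,g(N_{n,0})$. This is a sum of two
geometric series, so $\beta\in\Q$.

\begin{definition}\label{def:NK}
The network $\Net_K$ has the sinks $\nd S_i^\pm$, $1\le i\le m$, and the
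following further nodes, whose capacities are given by their densities:
\begin{itemize}
\item a source $\nd O=[0,\beta]$, with density $\beta-z$;
\item a relay $\nd Q=[2,\infty]$, the \emph{gate}, with density $g$;
\item sinks $\nd A_r=[2,\infty]$, $r\in\mathcal R$, with densities $g_r$;
\item \emph{auxiliary} relays $\nd G,\nd Z,\nd W,\nd B$, $\nd U_r$
($r\in\mathcal R$) and $\nd Y_k$ ($1\le k\le2m$), each equal to $[0,\infty]$
with density $(1+z)^{-2}$.
\end{itemize}
Its edges are listed in Table~\ref{tab:edges}.
\end{definition}

\begin{table}[ht]
\centering
\caption{The edges of $\Net_K$.}
\label{tab:edges}
\medskip
\begin{tabular}{llll}
\toprule
part & edge & domain & image of $z$\\
\midrule
inputs & $\nd O\to\nd G$ & $[0,\beta]$ & $c(1+z)$\\
 & $\nd G\to\nd G$ & $[2,\infty]$ & $6z$\\
 & $\nd G\to\nd Q$ & $[2,\infty]$ & $z$\\
\midrule
machine & $\nd Q\to\nd Z$ & $[2,\infty]$ & $z$\\
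 & $\nd Z\to\nd W$ & $[2,\infty]$ & $z-1/z$\\
 & $\nd W\to\nd W$ & $[P,\infty]$ & $z-P$\\
 & $\nd W\to\nd U_r$ & $[r-\frac12,r]$ & $1/(r-z)$\\
 & $\nd U_r\to\nd Z$ & $[2,\infty]$ & $T_r(z)$\\
 & $\nd U_r\to\nd A_r$ & $[2,\infty]$ & $z$\\
\midrule
switches & $\nd Q\to\nd B$ & $[2,\infty]$ & $z/c$\\
 & $\nd B\to\nd B$ & $[2,\infty]$ & $z/2$\\
 & $\nd B\to\nd Y_k$ & $[1,2]$ & $(z-1)^{-k}$\\
 & $\nd Y_k\to\nd Y_k$ & $[1,\infty]$ & $z-1$\\
 & $\nd Y_{2i-1}\to\nd S_i^+$,\ \ $\nd Y_{2i}\to\nd S_i^-$ & $[0,1]$ & $3z-1$\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}[How the network works]
The following points are made precise in the appendix.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \emph{Every input is used.} By the choice of $\beta$, the supply near
$0\in\nd O$ fills the gate, to first order, at all the points $c\,6^n$.
\item \emph{Reading a residue.} The number $N-1/N$ stores $N$ in its
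fractional part as well. Reduction modulo $P$ reveals the residue $r$, and
$1/(r-z)$ recovers $N$. So one circuit through $\nd Z,\nd W,\nd U_r$ performs
one step of Lemma~\ref{lem:machine}.
\item \emph{Removing the errors.} A circuit magnifies deviations from $N$.
Because of \eqref{eq:g}, the capacities of the sinks $\nd A_r$ telescope along
a computation. An infinite computation can absorb its whole share of the
supply, and each particle can be absorbed before its deviation matters. A
finite computation leaves a positive remainder.
\item \emph{The switches.} For $n\in H$ the remainder must reach a sink
$\nd S_i^\pm$. By Lemma~\ref{lem:H}, it has access to one for every $n\in H$
if and only if $\theta\in K$.
\end{enumerate}
\end{remark}

\section{The equality sets and the main result}\label{sec:main}

\subsection{Two representation theorems}

The first theorem passes from sets to networks, and the second from networks
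to rank coefficients. Both are proved in \ref{app:proofs}.

\begin{theorem}\label{thm:network}
For every effectively closed $K\subseteq[0,1]^m$, we have $\Theta(\Net_K)=K$.
\end{theorem}

\begin{theorem}\label{thm:realization}
Let $\Net$ be a network with $m\ge1$ switches. There are
$q_1,\dots,q_m,p\in\Q[u,v]$, and polynomials $\ell_1,\dots,\ell_m\in\Q[x]$
that restrict to increasing bijections of $[0,1]$, with the following
property. For $\theta\in[0,1]^m$ and $t_i=\ell_i(\theta_i)$, every copula $C$
satisfies
\begin{equation}\label{eq:realization}
\kappa_p(C)-2\sum_{i=1}^mt_i\,\kappa_{q_i}(C)+\sum_{i=1}^mt_i^2\ge0 .
\end{equation}
Some copula gives equality if and only if $\theta\in\Theta(\Net)$, and every
such copula has $\kappa_{q_i}(C)=t_i$ for all $i$.
\end{theorem}

\subsection{Main result}

Together these theorems show that Proposition~\ref{prop:necessary} lists the
only restrictions on equality sets, even when the degree is bounded. The case
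$d=1$ concerns planar exact regions.

\begin{theorem}\label{thm:main}
For every $d\ge1$ there are $q_1,\dots,q_d,p,\tilde p\in\Q[u,v]$ such that
$\bq=(q_1,\dots,q_d)$ and the polynomials
\[
p_\mu=p-2\mu\tilde p+\mu^2,\qquad\mu\in[0,1],
\]
have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $\mu\in[0,1]$, $t\in[0,1]^d$ and $C\in\mathcal C$,
\[
\kappa_{p_\mu}(C)\ge2\langle t,\kappa_\bq(C)\rangle-|t|^2,
\]
and equality implies $\kappa_\bq(C)=t$. In particular,
$\kappa_{p_\mu}(C)\ge|\kappa_\bq(C)|^2$ whenever $\kappa_\bq(C)\in[0,1]^d$.
\item A set $K\subseteq[0,1]^d$ equals $\Eq(\bq,p_\mu)$ for some
$\mu\in[0,1]$ if and only if it is closed.
\item A set $K\subseteq[0,1]^d$ equals $\Eq(\bq,p_\mu)$ for some rational
$\mu\in[0,1]$ if and only if it is effectively closed.
\end{enumerate}
\end{theorem}

By an \emph{analytic arc} in a planar region we mean the image of a
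real-analytic map from an open interval into the region.

\begin{corollary}\label{cor:arcs}
For every $\varepsilon>0$ there are $q,p\in\Q[u,v]$, of degree bounded
independently of $\varepsilon$, such that the lower boundary
\[
r_*(t)=\min\{\kappa_p(C):\kappa_q(C)=t\}
\]
is defined on $[0,1]$ and fails to be analytic at every point of a set of
measure greater than $1-\varepsilon$. Any countable family of analytic arcs
in $\A(q,p)$ misses uncountably many boundary points.
\end{corollary}

\begin{proof}
By repeatedly removing short rational middle intervals from $[0,1]$, we
obtain an effectively closed, perfect, nowhere dense set $K$ that contains
$0$ and $1$ and has measure greater than $1-\varepsilon$. Realize it by
Theorem~\ref{thm:main}(iii) with $d=1$. By convexity $r_*$ is defined on
$[0,1]$, and the zero set of $r_*(t)-t^2$ there is $K$. No zero is isolated
and $K$ contains no interval, so $r_*$ is analytic at no point of $K$.

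Suppose that an analytic arc $(\gamma_1,\gamma_2)$ passes through uncountably
many of the boundary points $(t,t^2)$, $t\in K$. Then $\gamma_2-\gamma_1^2$
vanishes identically, so $K$ contains an interval, a contradiction.
\end{proof}

\section{Legendre rank correlations and consistency checks}
\label{sec:application}

Let $\Lambda_0,\Lambda_1,\dots$ be the orthonormal Legendre polynomials on
$[0,1]$. The Legendre rank correlations of \cite{McNeil} are
$\rho^\Lambda_{jk}(C)=\E[\Lambda_j(U)\Lambda_k(V)]$. Here $\rho^\Lambda_{11}$
is Spearman's rho and $\rho^\Lambda_{22}$ is arachnitude. Denote by
\[
\mathcal L_n=\bigl\{(\rho^\Lambda_{jk}(C))_{1\le j,k\le n}:C\in\mathcal C\bigr\}
\]
the set of attainable matrices of order $n$.

The region of $(\rho^\Lambda_{22},\rho^\Lambda_{11})$ is described in
\cite{AnzilliDurante} by finitely many conditions involving polynomials,
logarithms and auxiliary parameters. Any such description defines a set in
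the structure $\R_{\mathrm{an},\exp}$, the real field with the exponential
and all restricted analytic functions. This structure is o-minimal: its
definable subsets of $\R$ are finite unions of points and intervals
\cite{DriesMiller}.

\begin{corollary}\label{cor:legendre}
There is $n_0$ such that, for $n\ge n_0$, every closed set $K\subseteq[0,1]$
equals $\{t\in[0,1]:(t,t^2)\in\Phi(\mathcal L_n)\}$ for some affine map
$\Phi:\R^{n\times n}\to\R^2$. In particular, $\mathcal L_n$ is not
semialgebraic, and it is not definable in $\R_{\mathrm{an},\exp}$ or in any
other o-minimal expansion of the real field.
\end{corollary}

\begin{proof}
If $f$ has degree at most $n$ in each variable, expand it in the products
$\Lambda_j(u)\Lambda_k(v)$. The terms with $j=0$ or $k=0$ have integrals that
do not depend on the copula. Hence $\kappa_f$ is an affine function of the
matrix $(\rho^\Lambda_{jk})_{1\le j,k\le n}$, and Theorem~\ref{thm:main}(ii)
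with $d=1$ gives the first claim. If $\mathcal L_n$ were definable, then the
Cantor set would be definable too.
\end{proof}

One might give up formulas and ask only for a procedure that checks whether
prescribed values are consistent. The proof of
Proposition~\ref{prop:necessary} provides one for every positive tolerance.
An exact procedure need not exist.

\begin{corollary}\label{cor:undecidable}
There are fixed $q,p\in\Q[u,v]$ such that no algorithm decides, given an
integer $n\ge1$, whether some copula satisfies
\[
\kappa_q(C)=\frac1n,\qquad\kappa_p(C)=\frac1{n^2}.
\]
Nor does any algorithm decide whether the minimal cost of transporting the
uniform law on $[0,1]$ to itself, for the polynomial cost $n^2p-2nq+1$, is
zero.
\end{corollary}

\begin{proof}
Let $H^*$ be an undecidable r.e.\ set of positive integers. The set
\begin{equation}\label{eq:Kstar}
K^*=\{0\}\cup\{1/n:n\ge1,\ n\notin H^*\}
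\end{equation}
is effectively closed. Realize it by Theorem~\ref{thm:main}(iii) with $d=1$.
By part (i) of that theorem, both questions have a positive answer exactly
when $n\notin H^*$.
\end{proof}

The difficulty does not lie in finding Kantorovich potentials. In the proof
of Theorem~\ref{thm:realization} the candidate potentials are explicit and
piecewise polynomial, and their slack vanishes on explicit pieces of an
algebraic curve. What cannot be decided is whether those pieces carry a
copula. The next result, proved at the end of the appendix, isolates this
fact.

\begin{corollary}\label{cor:curves}
No algorithm decides, given a non-zero $F\in\Q[u,v]$, whether some copula is
concentrated on the curve $\{F=0\}$.
\end{corollary}

\section{Concluding remarks}\label{sec:conclusions}

The set on which a quadratic inequality between two polynomial rank
coefficients is sharp can be any closed subset of $[0,1]$, and for rational
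polynomials it can be any effectively closed one. The explicit boundaries
found in the literature therefore reflect special properties of the
coefficients involved. They do not follow from affinity, from polynomial
scores, or from the fact that the transport takes place in one dimension.

Our polynomials have very large degree, and we have not tried to make them
measures of concordance. Three questions remain open. What is the least
degree at which Corollary~\ref{cor:arcs} or Corollary~\ref{cor:undecidable}
holds? Can one of the two coefficients be Spearman's rho? Finally,
Corollary~\ref{cor:undecidable} shows that the validity of a strict
inequality $\kappa_f>0$ on $\mathcal C$ is undecidable. Is the same true of
$\kappa_f\ge0$?

\appendix
\renewcommand{\thetheorem}{\Alph{section}.\arabic{theorem}}
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}
\renewcommand{\thesubsection}{\Alph{section}.\arabic{subsection}}

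\section{Proof of the main result}\label{app:proofs}

Sections~\ref{app:trajectories} and~\ref{app:flows} prove
Theorem~\ref{thm:network}. Sections~\ref{app:curve} and~\ref{app:potentials},
which are independent of them, prove Theorem~\ref{thm:realization}.
Section~\ref{app:completion} combines the two.

\subsection{Trajectories near a computation}\label{app:trajectories}

We use the notation of Section~\ref{subsec:NK}. A point $s$ of the source
that takes the loop at $\nd G$ exactly $n$ times enters the gate, and may
then enter $\nd Z$, at the position
\[
z_{n,0}(s)=N_{n,0}(1+s).
\]
We regard $z_{n,0}$ as a function on $[0,\infty)$. Whenever $N_{n,j}$ is
defined, let $r=r(n,j)\in\{1,\dots,P\}$ be its residue and put
\[
\zeta_{n,j}=\Bigl(N_{n,j}-z_{n,j}+\frac1{z_{n,j}}\Bigr)^{-1},
\qquad z_{n,j+1}=T_r\circ\zeta_{n,j}\quad\text{if }r\in\mathcal R.
\]

\begin{lemma}\label{lem:trajectory}
Let $N=N_{n,j}$ and $r=r(n,j)$. On the interval $0\le s\le N^{-8}$ the
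following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The functions $z_{n,j}$ and $\zeta_{n,j}$ are smooth, increasing and
convex, and
\[
N\le z_{n,j}(s)\le N+N^4s,\qquad N\le\zeta_{n,j}(s)\le N+4N^6s<N+1 .
\]
\item From the point $z_{n,j}(s)$ of $\nd Z$ there is only one way to proceed
through $\nd W$. If $r\in\mathcal R$, it leads to the point $\zeta_{n,j}(s)$
of $\nd U_r$. Otherwise it ends at a point of $\nd W$ that belongs to the
domain of no edge.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $j$; recall that $N\ge16$. The claims on $z_{n,j}$
are clear for $j=0$. Assume them for $j$, and write
$z=z_{n,j}(s)=N+\varepsilon$, where $0\le\varepsilon\le N^4s\le N^{-4}$. The
function $\eta(z)=N-z+1/z$ satisfies
\[
0<\frac1N-2\varepsilon\le\eta(z)\le\frac1N<\frac12 .
\]
The point enters $\nd W$ at $N-\eta(z)$. As long as its position exceeds $P$,
only the loop at $\nd W$ is available. It therefore reaches
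$r-\eta(z)\in(r-\frac12,r)$, which proves (b). Moreover,
\[
N\le\frac1{\eta(z)}\le\frac N{1-2N\varepsilon}\le N+4N^2\varepsilon
\le N+4N^6s .
\]
Since $\eta'\le-1$ and $\eta\eta''=2\eta/z^3<1$, the function $1/\eta$ is
increasing and $(1/\eta)''=(2\eta'^2-\eta\eta'')/\eta^3>0$. This gives the
claims on $\zeta_{n,j}$.

If $r\in\mathcal R$, let $N'=T_r(N)>N^2$. The function $T_r$ is increasing
and convex, and $T_r'\le2T_r'(N)\le4N'/N$ on $[N,2N]$. Hence $z_{n,j+1}$ is
increasing and convex, and
\[
0\le z_{n,j+1}(s)-N'\le16N^5N's\le N^6N's\le(N')^4s .
\]
As $(N')^{-8}<N^{-8}$, the induction is complete.
\end{proof}

Define $\beta_{n,j}=g(N_{n,j})\,z_{n,j}'(0)$. The chain rule gives
$\zeta_{n,j}'(0)=(N_{n,j}^2+1)z_{n,j}'(0)$, so all these derivatives are
positive. By Lemma~\ref{lem:trajectory}(a) and the definition of $\beta$,
\begin{equation}\label{eq:beta}
0<\beta_{n,j}\le2N_{n,j}^{-10},\qquad\sum_{n\ge0}\beta_{n,0}=\beta .
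\end{equation}

\begin{lemma}\label{lem:capacity}
Let $N=N_{n,j}$, $r=r(n,j)$ and $0\le s\le N^{-8}$. If $j=0$, then
\begin{equation}\label{eq:gate}
g(z_{n,0}(s))\,z_{n,0}'(s)\ge\beta_{n,0}(1-N^8s).
\end{equation}
If $r\in\mathcal R$, then
\begin{align}
g_r(N)\,\zeta_{n,j}'(0)&=\beta_{n,j}-\beta_{n,j+1}>0,\label{eq:telescope}\\
g_r(\zeta_{n,j}(s))\,\zeta_{n,j}'(s)
&\ge(\beta_{n,j}-\beta_{n,j+1})(1-N^8s).\label{eq:sink}
\end{align}
\end{lemma}

\begin{proof}
We have $N^{-16}\zeta_{n,j}'(0)=g(N)z_{n,j}'(0)$ and
$T_r'(N)\zeta_{n,j}'(0)=z_{n,j+1}'(0)$. So \eqref{eq:telescope} follows from
\eqref{eq:g}. Convexity gives $\zeta_{n,j}'(s)\ge\zeta_{n,j}'(0)$, and
\eqref{eq:c} gives
\[
g_r(\zeta_{n,j}(s))\ge g_r(N)\,e^{-4c_0N^6s}\ge g_r(N)(1-N^8s).
\]
This proves \eqref{eq:sink}. The same argument with $g$ and $z_{n,0}$ proves
\eqref{eq:gate}.
\end{proof}

\subsection{Existence and non-existence of flows}\label{app:flows}

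\begin{proof}[Proof of Theorem~\ref{thm:network}]
\emph{Step 1: routes for $\theta\in K$.} A \emph{route} is a finite sequence
of consecutive edges from the source to a sink. We select countably many
routes and give each a \emph{size} $N$ and a \emph{weight} $w$.
\begin{itemize}
\item For $n\notin H$ and $j\ge0$, take the loop at $\nd G$ $n$ times, cross
the gate, follow the machine as in Lemma~\ref{lem:trajectory}(b), and end at
the point $\zeta_{n,j}(s)$ of $\nd A_{r(n,j)}$. The size is $N_{n,j}$ and the
weight is $\beta_{n,j}-\beta_{n,j+1}$.
\item For $n\in H$, use Lemma~\ref{lem:H}(i) to choose $k=2i-1$ with
$\sigma_k>\theta_i$ on $J_n$, or $k=2i$ with $\sigma_k<\theta_i$ on $J_n$.
Take the loop at $\nd G$ $n$ times, cross the gate, halve in $\nd B$ until
the position is $x_n(1+s)$, and go through $\nd Y_k$. The route ends at the
point $\sigma_k(x_n(1+s))$ of $\nd S_i^+$ or $\nd S_i^-$, respectively. The
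size is $N_{n,0}$ and the weight is $\beta_{n,0}$.
\end{itemize}
A route of size $N$ can be followed from every source point $s\le N^{-8}$.
For the second kind, this holds by (H1), since $N_{n,0}^{-8}\le6^{-n}$; its
endpoint lies in the part of $\nd S_i^\pm$ allowed for a $\theta$-flow. The
sizes are distinct integers not smaller than $16$. By \eqref{eq:beta}, each
route has $w\le2N^{-10}$, and the weights add up to $\beta$, because
$\beta_{n,j}\to0$ as $j\to\infty$ when $n\notin H$.

Along each route send the measure $w(1-N^8s)^+ds$ on $[0,\beta]$, adding its
successive images to the measures of the edges traversed. Then inflow equals
outflow at every relay. The total density leaving the source is
\begin{equation}\label{eq:supply}
\alpha(s)=\sum_{\text{routes}}w(1-N^8s)^+
\ge\beta-s\sum_{N\ge16}2N^{-2}\ge\beta-s .
\end{equation}

\emph{Step 2: the capacities.} The routes with a given $n$ cross the gate at
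$z_{n,0}(s)\in[N_{n,0},N_{n,0}+1)$. Their total density in the variable $s$
is at most $\beta_{n,0}(1-N_{n,0}^8s)^+$. These intervals are disjoint for
different $n$, so the capacity of the gate is respected by \eqref{eq:gate}.
Likewise, the routes ending in the sinks $\nd A_r$ end in the disjoint
intervals $[N_{n,j},N_{n,j}+1)$, and \eqref{eq:sink} applies.

For the other nodes a crude bound suffices. A route of size $N$ has at most
$4N$ edges. Indeed, a route of the first kind has at most
$n+3+\sum_{i\le j}(N_{n,i}/2+3)$ edges, and $\sum_{i\le j}N_{n,i}\le2N$. One
of the second kind has at most $5+4n+6^n$ edges. All positions along the
route are at most $2N$. Each position is a monotone function of $s$ whose
derivative has absolute value at least one. In $\nd B$ this derivative is at
least $x_n$, and every edge that does not end in $\nd B$ has derivative of
absolute value at least one. So the density of the inflow at a point $z$ of
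an auxiliary relay is at most
\[
\sum_{N\ge16}4N\cdot2N^{-10}\,\mathbf 1_{\{z\le2N\}}
\le(1+z)^{-2}\sum_{N\ge16}72N^{-7}\le(1+z)^{-2}.
\]
At the sinks $\nd S_i^\pm$ it is at most $\sum_{N\ge16}2N^{-10}\le1$.

Finally, multiply the density of every route by $(\beta-s)/\alpha(s)$, which
lies in $[0,1]$ for $s<\beta$ by \eqref{eq:supply}. The result is a
$\theta$-flow. Hence $K\subseteq\Theta(\Net_K)$.

\emph{Step 3: an obstruction for $\theta\notin K$.} Take $n\in H$ as in
Lemma~\ref{lem:H}(ii), let $N_{n,J}$ be the last term of its sequence, and
let $0<\varepsilon\le\min\{\beta,N_{n,J}^{-8}\}$. Let $\Omega$ consist of the
interval $[0,\varepsilon]$ of the source, all its images in $\nd G$, the
interval $z_{n,0}([0,\varepsilon])$ of the gate, and all points of relays
that can be reached from this last interval. It is a countable union of
intervals. By Lemma~\ref{lem:trajectory}(b) and (H1), an edge applied to a
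point of $\Omega$ leads either into $\Omega$ or into the union $\Omega'$ of
the following sets:
\begin{itemize}
\item the intervals $z_{n',0}([0,\varepsilon])$, $n'\ne n$, of the gate;
\item the intervals $\zeta_{n,j}([0,\varepsilon])$ of $\nd A_{r(n,j)}$, $j<J$;
\item the subsets $\sigma_{2i-1}(J_n)\subseteq[-1,\theta_i)$ of $\nd S_i^+$
and $\sigma_{2i}(J_n)\subseteq(\theta_i,2]$ of $\nd S_i^-$.
\end{itemize}
Suppose that a $\theta$-flow exists. Then
$\out(\Omega)\le\inn(\Omega)+\inn(\Omega')$, and all three terms are finite.
Conservation at the relays gives
$\out(\Omega)-\inn(\Omega)=\beta\varepsilon-\varepsilon^2/2$. The sets of the
third kind receive no mass. Since $g$ is decreasing, a set of the first kind
has capacity at most $\beta_{n',0}\,\varepsilon$. By \eqref{eq:telescope},
the finitely many sets of the second kind have total capacity
$(\beta_{n,0}-\beta_{n,J})\varepsilon+o(\varepsilon)$. Therefore
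\[
\beta\varepsilon-\frac{\varepsilon^2}2
\le(\beta-\beta_{n,0})\varepsilon+(\beta_{n,0}-\beta_{n,J})\varepsilon
+o(\varepsilon),\qquad\varepsilon\downarrow0 .
\]
This contradicts $\beta_{n,J}>0$.
\end{proof}

\subsection{From a network to an algebraic curve}\label{app:curve}

The zero set of a polynomial that vanishes on an arc contains the whole
continuation of the arc. The next proposition places the edges of a network
in the unit square in such a way that no copula can use these continuations.
We allow $m=0$, in which case a $\theta$-flow is simply a flow.

\begin{proposition}\label{prop:curve}
From a network with $m\ge0$ switches one can compute a non-zero polynomial
$F\in\Q[u,v]$, rationals $\delta_1,\dots,\delta_m$ and increasing affine maps
$\iota_i:[-1,2]\to(0,1)$ with rational coefficients, such that the following
hold for $\Zs=\{F=0\}$ and the lines $\Gamma_i=\{v=u+\delta_i\}$.
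\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $i$, $F=(v-u-\delta_i)F_i$, where the polynomial $F_i$ does
not vanish identically on $\Gamma_i$.
\item For $\theta\in[0,1]^m$, a $\theta$-flow exists if and only if there is
a copula $C$ such that, for $C$-almost every $(u,v)$,
\begin{equation}\label{eq:support}
(u,v)\in\Zs\quad\text{and, for all }i,\quad
(u,v)\in\Gamma_i\iff\iota_i(-1)\le u\le\iota_i(\theta_i).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a normal form.} Use $A_{\nd v}$ as a coordinate on each node
$\nd v$, keeping the given coordinate on $\nd S_i^\pm$. Every node becomes a
bounded rational interval with Lebesgue measure $\lambda$. An edge
$e:\nd v\to\nd w$ becomes the map $h_1(s)\mapsto h_2(s)$, $s\in D_e$, where
$h_1=A_{\nd v}$ and $h_2=A_{\nd w}\circ f_e$ are finite rational maps.

Cut $D_e$ into two rational intervals. For each of them, say $D$, choose a
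rational $s_0\in D_e\setminus D$ and substitute $s=s_0+b/x$, with $b$ a
positive integer. Then $D$ corresponds to a bounded rational interval $X$.
For $k=1,2$, the rational function $\tilde h_k(x)=h_k(s_0+b/x)$ maps $X$
bijectively onto $h_k(D)$, and its limit at infinity is the finite number
$h_k(s_0)\notin h_k(D)$. For large $b$ we have $|\tilde h_1'|\le1$ on $X$.
Replace this half of the edge by the path
\[
\nd v\xrightarrow{\ \mathrm{id}\ }h_1(D)
\xrightarrow{\ \tilde h_1^{-1}\ }X
\xrightarrow{\ \tilde h_2\ }h_2(D)
\xrightarrow{\ \mathrm{id}\ }\nd w
\]
through three new relays with Lebesgue measure. Their capacity constraints
follow from those at $\nd v$ and $\nd w$ and from $|\tilde h_1'|\le1$. So the
existence of a $\theta$-flow is not affected.

Next, for each $i$, add a source $\nd T_i=[-1,2]$ with Lebesgue measure and
identity edges to $\nd S_i^+$ and $\nd S_i^-$. If the first edge carries
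$\lambda|_{[-1,\theta_i]}$, the second carries $\lambda|_{[\theta_i,2]}$, and
these two measures fill exactly the parts of the sinks that a $\theta$-flow
must avoid. Thus $\theta$-flows correspond to flows of the enlarged network
in which
\begin{equation}\label{eq:switch}
\text{the edge }\nd T_i\to\nd S_i^+\text{ carries }\lambda|_{[-1,\theta_i]}
\text{ for every }i.
\end{equation}

\emph{Step 2: flows as matchings.} We use the usual splitting of nodes
\cite{FordFulkerson}, followed by a doubling. Take as \emph{rows} a copy of
each source and each relay, and as \emph{columns} a copy of each relay and
each sink. A \emph{block} is the product of a row and a column. For each edge
$\nd v\to\nd w$ draw its graph in the block $(\nd v,\nd w)$, and for each
relay $\nd v$ draw the diagonal of the block $(\nd v,\nd v)$. Call these arcs
\emph{links}. Now add a mirror image: a new row $\bar{\nd w}$ for each column
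$\nd w$, a new column $\bar{\nd v}$ for each row $\nd v$, and the transpose of
each link. Finally, for each sink $\nd w$, add the diagonal of the block
$(\bar{\nd w},\nd w)$ as a link. Each block contains at most one link. There
are equally many rows and columns, say $k$, and they have the same total
length $l$. A \emph{matching} is a measure on the union of the links whose
marginal on every row and on every column is Lebesgue measure.

A flow gives a matching. Put $\pi_e$ on the graph of $e$ and
$\lambda-\out_{\nd v}$ on the diagonal of each relay $\nd v$, repeat the
transposed measure in the mirror image, and put $\lambda-\inn_{\nd w}$ on the
diagonal of $(\bar{\nd w},\nd w)$ for each sink $\nd w$. Conversely, the
restrictions of a matching to the graphs of the edges form a flow. Indeed,
the outflow of a source is $\lambda$, and the inflow of a sink is at most
$\lambda$. At a relay, both inflow and outflow equal $\lambda$ minus the
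measure on its diagonal.

\emph{Step 3: separating the blocks.} The link in a block $X\times Y$ equals
$\Gamma\cap(X\times Y)$ for a curve $\Gamma$ of one of two types. Either
$\Gamma$ is the line $y=x$, or it is the full real graph of one of the
functions $\tilde h_1,\tilde h_2$, possibly transposed. In both cases
$\Gamma$ is the zero set of a polynomial with rational coefficients. By the
behaviour of these functions at infinity, there is an integer $R$ such that
all rows and columns lie in $[-R,R]$ and every point $(x,y)$ of a curve of
the second type satisfies
\begin{equation}\label{eq:cross}
|y|>R\ \Longrightarrow\ x\in[-R,R]\setminus X,
\qquad
|x|>R\ \Longrightarrow\ y\in[-R,R]\setminus Y.
\end{equation}

Number the rows and the columns from $1$ to $k$. Translate the $i$-th row by
$3Ri$ and the $j$-th column by $-3Rkj$, and move each curve together with its
block. We claim that no curve meets a block other than its own. The line of
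block $(i,j)$ becomes $x-y=3R(i+kj)$, while on block $(i',j')$ the value of
$x-y$ is within $2R$ of $3R(i'+kj')$. The integers $i+kj$ are distinct, so
the claim holds for lines. Now let a curve of the second type belong to
$(i,j)$ and meet $(i',j')$. If $j'\ne j$, the common point had $|y|>R$ before
the curve was moved. By \eqref{eq:cross}, its abscissa is within $R$ of $3Ri$
and outside row $i$. It then lies in no row, a contradiction. The case
$i'\ne i$ is symmetric.

Let $X^*$ and $Y^*$ be the unions of the translated rows and columns. Put
$L=3Rk(k+1)$, $L'=2L-l$ and
\[
X^-=[0,L]\setminus X^*,\quad X^+=(L,L'],\qquad
Y^+=[-L,0]\setminus Y^*,\quad Y^-=[-L',-L).
\]
Each of these four sets has length $L-l>0$. Consider the square
$\mathcal S=[0,L']\times[-L',0]$. The translated lines have $x-y\le L$, so
they meet $\mathcal S$ only inside $[0,L]\times[-L,0]$. Together with
\eqref{eq:cross}, this shows that every point $(x,y)\in\mathcal S$ on a
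translated curve satisfies
\begin{equation}\label{eq:levels}
y\in Y^-\ \Longrightarrow\ x\in X^-,
\qquad
x\in X^+\ \Longrightarrow\ y\in Y^+.
\end{equation}

\emph{Step 4: filling the gaps.} Cut $X^\pm$ and $Y^\pm$ into intervals of
one common rational length. Pair the intervals of $X^-$ bijectively with
those of $Y^-$, and the intervals of $X^+$ with those of $Y^+$. In the square
formed by each pair, inscribe a scaled and translated copy of the ellipse of
Lemma~\ref{lem:ellipse}. Let $F$ be the product of the polynomials defining
the translated curves and the ellipses, and let $\Zs=\{F=0\}$. Then
\eqref{eq:levels} holds on $\Zs\cap\mathcal S$, except on finitely many
horizontal and vertical lines.

Let $\pi$ be a measure on $\Zs\cap\mathcal S$ whose marginals are Lebesgue
measure on the sides of $\mathcal S$. The exceptional lines are $\pi$-null,
so \eqref{eq:levels} gives
\[
\pi(X^-\times Y^-)=\pi(X^+\times Y^+)=L-l .
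\]
These two products therefore exhaust the marginals on all four sets
$X^\pm,Y^\pm$. The rest of $\pi$ lies in $X^*\times Y^*$ and is a matching by
Step~3. Conversely, adding the measures of Lemma~\ref{lem:ellipse} to a
matching gives a measure $\pi$ of this kind.

Let $\Gamma_i$ be the translated line of the block $(\nd T_i,\nd S_i^+)$. It
meets neither $X^-\times Y^-$ nor $X^+\times Y^+$ nor any other block. So the
restriction of $\pi$ to $\Gamma_i$ is the measure of the edge
$\nd T_i\to\nd S_i^+$. Hence \eqref{eq:switch} holds if and only if,
$\pi$-almost everywhere, a point lies on $\Gamma_i$ exactly when its abscissa
lies in the part $[-1,\theta_i]$ of the row $\nd T_i$. Map $\mathcal S$ onto
$[0,1]^2$ by a translation and a homothety, divide $\pi$ by $L'$, and let
$\iota_i$ parametrize the image of the row $\nd T_i$. This gives (b). No
other translated curve meets the block of $\Gamma_i$, and the ellipses are
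bounded. So no other factor of $F$ vanishes identically on $\Gamma_i$, which
gives (a).

All steps are effective. In particular, the integers $b$ and $R$ can be found
by search, because the conditions imposed on them are decidable by Tarski's
theorem.
\end{proof}

\subsection{Polynomial costs and Kantorovich potentials}\label{app:potentials}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Take $F$, $F_i$, $\Gamma_i$ and $\iota_i$ from Proposition~\ref{prop:curve}.

\emph{Step 1: polynomials that detect the lines.} Put
\[
B_i(u)=F_i(u,u+\delta_i),\qquad
Q_i=\frac{F_i-B_i}{v-u-\delta_i},\qquad
E_i=F_i^2B_i(3B_i-2F_i).
\]
These are polynomials with rational coefficients, and $B_i\ne0$. We have
\begin{equation}\label{eq:Evalues}
E_i=B_i^4\ \text{ on }\Gamma_i,\qquad E_i=0\ \text{ on }\Zs\setminus\Gamma_i .
\end{equation}
Since $F^2Q_i^2=F_i^2(F_i-B_i)^2$, expansion gives
\begin{equation}\label{eq:Ebounds}
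E_i+F^2Q_i^2=F_i^2(F_i-2B_i)^2\ge0,
\qquad
B_i^4-E_i+F^2Q_i^2=(F_i^2-B_i^2)^2\ge0 .
\end{equation}

\emph{Step 2: the thresholds.} Write $b_i=\iota_i(-1)$, so that
$0<b_i<\iota_i(0)$. For all large integers $n$,
\begin{equation}\label{eq:large-n}
\int_0^{\iota_i(0)}(u-b_i)\,u^nB_i(u)^4\,du\ge0,\qquad1\le i\le m.
\end{equation}
Indeed, the negative part is $O(b_i^n)$, while the positive part is at least
a constant times $((b_i+\iota_i(0))/2)^n$. Fix such an $n$ and define
\[
\omega_i(u)=\gamma_i(u-b_i)u^n,\qquad
\Psi_i(u)=\int_{\iota_i(0)}^u\omega_i(x)B_i(x)^4\,dx,\qquad
\ell_i=\Psi_i\circ\iota_i,
\]
where the rational $\gamma_i>0$ is chosen so that $\ell_i(1)=1$. The
polynomial $\Psi_i$ is strictly decreasing on $[0,b_i]$ and strictly
increasing on $[b_i,1]$, and $\Psi_i(0)\le0$ by \eqref{eq:large-n}. In
particular, $\ell_i$ is an increasing bijection of $[0,1]$.

Let $\theta\in[0,1]^m$ and $t_i=\ell_i(\theta_i)\ge0$. The polynomial
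$w_i=2(\Psi_i-t_i)\omega_i$ satisfies
\begin{equation}\label{eq:sign}
w_i<0\ \text{ on }(b_i,\iota_i(\theta_i)),
\qquad
w_i>0\ \text{ on }(0,b_i)\cup(\iota_i(\theta_i),1].
\end{equation}
For the function $\phi_i=\min\{w_i,0\}\,B_i^4$ we therefore have
\begin{equation}\label{eq:potential}
\int_0^1\phi_i(u)\,du
=\int_{b_i}^{\iota_i(\theta_i)}2(\Psi_i-t_i)\Psi_i'\,du
=-\bigl(\Psi_i(b_i)-t_i\bigr)^2 .
\end{equation}

\emph{Step 3: the cost and its slack.} Choose an integer $M$ such that
$M\ge1+\sum_i|w_i|Q_i^2$ on $[0,1]^2$ for every $t\in[0,1]^m$. Define
\[
q_i=\omega_iE_i+\Psi_i(b_i),
\qquad
p=MF^2+\sum_{i=1}^m\bigl(2\Psi_i\omega_iE_i+\Psi_i(b_i)^2\bigr).
\]
These polynomials have rational coefficients and do not depend on $\theta$.
They satisfy
\[
p-2\sum_it_iq_i+\sum_it_i^2
=MF^2+\sum_i\Bigl(w_iE_i+\bigl(\Psi_i(b_i)-t_i\bigr)^2\Bigr).
\]
By \eqref{eq:potential} and the uniformity of the first marginal, the
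left-hand side of \eqref{eq:realization} equals $\int G\,dC$, where
\[
G(u,v)=MF(u,v)^2+\sum_i\bigl(w_i(u)E_i(u,v)-\phi_i(u)\bigr).
\]
Thus $G$ is the slack of the pair of potentials $(\sum_i\phi_i,\,0)$ for the
cost $MF^2+\sum_iw_iE_i$. The $i$-th summand equals $|w_i|E_i$ where
$w_i\ge0$, and $|w_i|(B_i^4-E_i)$ where $w_i<0$. By \eqref{eq:Ebounds}, it is
at least $-|w_i|F^2Q_i^2$. Hence $G\ge F^2\ge0$, which proves
\eqref{eq:realization}.

\emph{Step 4: equality.} A copula $C$ gives equality if and only if $G=0$
holds $C$-almost everywhere. Outside $\Zs$ we have $G>0$, and on $\Zs$ every
summand of $G$ is non-negative. Discard the finitely many vertical lines on
which some $w_iB_i$ vanishes. By \eqref{eq:Evalues}, at a remaining point of
$\Zs$ the $i$-th summand is zero in exactly two cases: the point is on
$\Gamma_i$ and $w_i<0$, or it is off $\Gamma_i$ and $w_i>0$. In view of
\eqref{eq:sign}, equality is equivalent to \eqref{eq:support}. By
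Proposition~\ref{prop:curve}(b), it can be attained if and only if
$\theta\in\Theta(\Net)$. Finally, \eqref{eq:support} and \eqref{eq:Evalues}
give
\[
\kappa_{q_i}(C)=\int_{b_i}^{\iota_i(\theta_i)}\omega_iB_i^4\,du+\Psi_i(b_i)
=\ell_i(\theta_i)=t_i .\qedhere
\]
\end{proof}

\subsection{Completion of the proofs}\label{app:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal U\subseteq[0,1]^{d+1}$ be the set of Lemma~\ref{lem:universal}.
By Theorem~\ref{thm:network}, $\Theta(\Net_{\mathcal U})=\mathcal U$. Apply
Theorem~\ref{thm:realization} to this network, with $m=d+1$, and put
$\tilde p=q_{d+1}$. Inequality \eqref{eq:realization} at the point
$(t,\mu)\in[0,1]^{d+1}$, together with its equality statement, gives (i).

Write $\ell(x)=(\ell_1(x_1),\dots,\ell_d(x_d))$, a homeomorphism of
$[0,1]^d$. Let $t=\ell(x)$ and $\mu=\ell_{d+1}(\nu)$, with
$(x,\nu)\in[0,1]^{d+1}$. By (i), a copula has
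$(\kappa_\bq,\kappa_{p_\mu})=(t,|t|^2)$ if and only if it gives equality in
\eqref{eq:realization} at $(t,\mu)$. Such a copula exists if and only if
$(x,\nu)\in\mathcal U$. Therefore
\[
\Eq(\bq,p_\mu)=\ell(\mathcal U_\nu),\qquad\mu=\ell_{d+1}(\nu).
\]
Given a closed $K\subseteq[0,1]^d$, choose $\nu$ with
$\mathcal U_\nu=[0,1]^d\cap\ell^{-1}(K)$. Then $\Eq(\bq,p_\mu)=K$. If $K$ is
effectively closed, so is this preimage. In that case $\nu$, and with it
$\mu$, can be taken rational. The converse implications in (ii) and (iii) are
Proposition~\ref{prop:necessary}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curves}]
Consider the network $\Net_{K^*}$ of the set \eqref{eq:Kstar}, which has one
switch. Given $n\ge1$, shrink $\nd S_1^-$ to $[-1,\frac1n]$ and $\nd S_1^+$
to $[\frac1n,2]$, and restrict the two affine edges that enter these sinks
accordingly. Regard the result as a network without switches. Its flows are
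the $\frac1n$-flows of $\Net_{K^*}$, so by Theorem~\ref{thm:network} it has a
flow if and only if $n\notin H^*$. Proposition~\ref{prop:curve}, with $m=0$,
computes from it a non-zero polynomial $F$ whose zero set carries a copula if
and only if $n\notin H^*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AnsariRockel}
J.~Ansari, M.~Rockel,
The exact Spearman rho--footrule region via optimal transport with
applications to finite rankings, mixability, and Chatterjee's rank
correlation, arXiv:2608.20176, 2026.

\bibitem{AnsariRockelSteinmassl}
J.~Ansari, M.~Rockel, S.~Steinma\ss{}l,
The exact region determined by Spearman's rho and Gini's gamma,
arXiv:2609.19890, 2026.

\bibitem{AnzilliDurante}
L.~Anzilli, F.~Durante,
The exact region of the Average Rectangular Volume and Spearman's rho, with
an application to arachnitude, arXiv preprint, November 2026.

\bibitem{Conway}
J.\,H.~Conway,
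Unpredictable iterations,
in: \emph{Proceedings of the 1972 Number Theory Conference}, University of
Colorado, Boulder, 1972, pp.~49--52.

\bibitem{CooperKralMartins}
J.\,W.~Cooper, D.~Kr\'al', T.\,L.~Martins,
Finitely forcible graph limits are universal,
\emph{Adv.\ Math.} 340 (2018) 819--854.

\bibitem{DriesMiller}
L.~van den Dries, C.~Miller,
On the real exponential field with restricted analytic functions,
\emph{Israel J.\ Math.} 85 (1994) 19--56.

\bibitem{DuranteSempi}
F.~Durante, C.~Sempi,
\emph{Principles of Copula Theory}, CRC/Chapman \& Hall, Boca Raton, 2016.

\bibitem{FordFulkerson}
L.\,R.~Ford, D.\,R.~Fulkerson,
\emph{Flows in Networks}, Princeton University Press, Princeton, 1962.

\bibitem{HatamiNorin2011}
H.~Hatami, S.~Norin,
Undecidability of linear inequalities in graph homomorphism densities,
\emph{J.\ Amer.\ Math.\ Soc.} 24 (2011) 547--565.

\bibitem{HatamiNorin2019}
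H.~Hatami, S.~Norin,
On the boundary of the region defined by homomorphism densities,
arXiv:1612.09554.

\bibitem{KuipersNiederreiter}
L.~Kuipers, H.~Niederreiter,
\emph{Uniform Distribution of Sequences}, Wiley, New York, 1974.

\bibitem{Kurganskyy}
O.~Kurganskyy, I.~Potapov, F.~Sancho-Caparrini,
Reachability problems in low-dimensional iterative maps,
\emph{Internat.\ J.\ Found.\ Comput.\ Sci.} 19 (2008) 935--951.

\bibitem{McNeil}
A.\,J.~McNeil, J.\,G.~Ne\v{s}lehov\'a, A.\,D.~Smith,
Measures and models of non-monotonic dependence, arXiv:2512.10828, 2025.

\bibitem{Minsky}
M.\,L.~Minsky,
\emph{Computation: Finite and Infinite Machines}, Prentice-Hall, Englewood
Cliffs, 1967.

\bibitem{Rockel}
M.~Rockel,
Rank weighting and asymmetry in Blest's rank correlation: two exact regions,
arXiv:2609.27634, 2026.

\bibitem{Schreyer}
M.~Schreyer, R.~Paulin, W.~Trutschnig,
On the exact region determined by Kendall's $\tau$ and Spearman's $\rho$,
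\emph{J.\ R.\ Stat.\ Soc.\ Ser.\ B} 79 (2017) 613--633.

\bibitem{SeethoffShiflett}
T.\,L.~Seethoff, R.\,C.~Shiflett,
Doubly stochastic measures with prescribed support,
\emph{Z.\ Wahrsch.\ Verw.\ Gebiete} 41 (1978) 283--288.

\bibitem{Tarski}
A.~Tarski,
\emph{A Decision Method for Elementary Algebra and Geometry}, 2nd ed.,
University of California Press, Berkeley, 1951.

\bibitem{Weihrauch}
K.~Weihrauch,
\emph{Computable Analysis: An Introduction}, Springer, Berlin, 2000.

\end{thebibliography}
\end{document}
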